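# A short proof of the comparison between categories of singularities and monodromy-invariant vanishing cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $s$ be a regular section of a line bundle on a regular scheme. A theorem of M. Pippi identifies the $\ell$-adic realization of the dg category of singularities of its zero locus with monodromy-invariant vanishing cycles, as modules over a commutative algebra. We give a short proof. The two sheaves are compared by one octahedron on the total space of the line bundle, and the two module structures by the Yoneda lemma.

**Keywords:** dg categories of singularities, vanishing cycles, motivic and $\ell$-adic realizations of dg categories

## Introduction

A dg category can be regarded as a non-commutative space, and as such it has cohomology. For the category of singularities $\mathbf{Sing}(Z)=\mathbf{Coh}^b(Z)/\mathbf{Perf}(Z)$ of a hypersurface, this cohomology is governed by vanishing cycles. In characteristic zero this emerged from work of T. Dyckerhoff [Dy], A. Preygel [Pr] and A. Efimov [Ef]. A. Blanc, M. Robalo, B. Toën and G. Vezzosi [BRTV] constructed an $\ell$-adic realization $\mathcal R^{\ell,\vee}$ of dg categories and proved such a comparison over a strictly henselian trait. The main theorem of Pippi's thesis [P1, §3.4.2], also presented in [P2], extends it to sections of line bundles.

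**Theorem 3.3.2.** *Let $X$ be regular and let $s$ be a section of a line bundle, Tor-independent of the zero section. Let $i:X_0\to X$ be its zero locus and $j_0$ the inclusion of the complement of the zero section. There is an equivalence of commutative algebras*
$$i^*\mathcal R_X^{\ell,\vee}(\mathbf{Sing}(X,0))\simeq i^*s^*j_{0*}\mathbb Q_\ell(\beta)$$
*and, with respect to it, an equivalence of modules*
$$i^*\mathcal R_X^{\ell,\vee}(\mathbf{Sing}(X,s))\simeq \Phi^{\mathrm{mi}}_{(X,s)}(\mathbb Q_\ell(\beta))[-1].$$

For $\ell$-adic statements, schemes are of finite type over a strictly local noetherian scheme on which $\ell$ is invertible. A strictly local base is the standing convention of [P2, §2.1, §2.4], where it is imposed in order to set up $\ell$-adic sheaves. It is not written in [P1]. We use it only in the last step, and Section 4 says exactly what we do and do not prove without it.

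### What is in this paper

The proof in [P1, P2] computes the two sides separately. On the categorical side it computes the endofunctor $i^*i_*$. On the geometric side it uses absolute purity and the first Chern class. It then matches the answers by means of the Chern character, the formal group law of K-theory and a comparison of specialization maps.

We make none of these computations. We place the identity, the zero section and $s$ side by side over the total space $V$ of the line bundle, and regard coherent complexes on their zero loci as $V$-linear functors. In Section 2, Quillen's localization sequence gives the equivalence of sheaves directly. Section 3 proves the compatibility with module structures, for which [P1] gives no separate argument. Both algebras turn out to be the endomorphism algebra of one module.

Several ingredients are borrowed. The use of dévissage and of an octahedron comes from [BRTV], and the description of the action by convolution from [Pr, TV]. The dictionary between coherent kernels and functors is that of [BNP]. The presentation (6) below appears in [P1, §3.2.3]. The resolution in Lemma 3.2.1 encodes the higher homotopies of Shamash and Eisenbud [Ei].

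## 1. Preliminaries and notation

### 1.1. Some notation

- Schemes are noetherian of finite Krull dimension. Functors and fiber products are derived.
- *Algebra* means $E_1$-algebra, and *commutative algebra* means $E_\infty$-algebra.
- A dg category over $Y$ is an idempotent complete $\mathbf{Perf}(Y)$-module. We write $\otimes_Y$ and $\mathrm{Fun}_Y$ for the tensor product and internal hom of these.
- $D(Y)$ is the $\infty$-category of modules over the rational K-theory spectrum $\mathrm B\mathbb U_{Y,\mathbb Q}$ in $\mathbf{SH}_Y$. Its unit is $\mathbf 1$, and $\Gamma M$ is the spectrum of maps $\mathbf 1\to M$. For $Y$ regular, $\pi_n\Gamma\mathbf 1=K_n(Y)_{\mathbb Q}$. We use homotopy invariance and localization, and base change and the projection formula for closed immersions [CD].

**Notation 1.1.1.** A *model* is a triple $(X,L,s)$, where $X$ is a regular scheme, $L$ is a line bundle, and $s$ is a section Tor-independent of the zero section. Let $p:V\to X$ be the total space of $L$. Let $i_0:X\to V$ be the zero section and $j_0:U\to V$ its complement. Their pullbacks along $s$ are $i:X_0\to X$ and $j:X_U\to X$. Note that $si=i_0i$.

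Let $G=X\times_VX$ be the self-intersection of the zero section. As $X$ is regular, $\mathbf{Sing}(X,s)=\mathbf{Sing}(X_0)$ and $\mathbf{Sing}(X,0)=\mathbf{Sing}(G)$. Put
$$B=i_0^*j_{0*}\mathbf 1,\qquad \Phi=\mathrm{cofib}\bigl(i^*s^*j_{0*}\mathbf 1\to i^*j_*\mathbf 1\bigr).$$
The arrow is the base change map. It is a map of commutative algebras with source $i^*B$, so $\Phi$ is an $i^*B$-module.

**Remark 1.1.2.** Let $M'\to M\to M''$ be a fiber sequence in $D(V)$ with $j_0^*M'=0$ and with $M''$ in the image of $j_{0*}$. Then it is canonically the localization sequence
$$i_{0*}i_0^!M\to M\to j_{0*}j_0^*M.$$
Indeed, the space of maps from an object killed by $j_0^*$ to an object in the image of $j_{0*}$ is contractible. The same holds for modules over an algebra in $D(V)$.

### 1.2. Reminders on the realization of dg categories

For a dg category $T$ over $Y$, let $r_Y(T)\in D(Y)$ be its rational motivic realization [BRTV, §3]. Its spectrum of sections over a smooth $Y$-scheme $Y'$ is $KH(T\otimes_Y\mathbf{Perf}(Y'))_{\mathbb Q}$. We use the following general properties; see also [TV, §2.2].

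**(R1)** The functor $r_Y$ is lax symmetric monoidal and $\mathbb A^1$-invariant. It sends exact sequences of dg categories to fiber sequences.

**(R2)** For $f:Y'\to Y$ and $T$ over $Y'$, we have $f_*r_{Y'}(T)\simeq r_Y(T)$, compatibly with the lax monoidal structures. Moreover $r_Y(\mathbf{Perf}(Y'))\simeq f_*\mathbf 1$ as commutative algebras. By adjunction there is a lax monoidal transformation $f^*r_Y(-)\to r_{Y'}(-\otimes_Y\mathbf{Perf}(Y'))$.

**(R3)** Let $Y'$ be a regular $Y$-scheme of finite type, and let $Z$ be the derived zero locus of a section of a line bundle on $Y'$. Then pushforward and restriction give a fiber sequence
$$r_Y(\mathbf{Coh}^b(Z))\to r_Y(\mathbf{Perf}(Y'))\to r_Y(\mathbf{Perf}(Y'-Z)).$$
On sections this is Quillen's localization sequence in G-theory, by the theorem of the heart [BRTV, Propositions 3.17 and 3.24].

**(R4)** The $\ell$-adic realization $\mathcal R^\ell:D(Y)\to\mathbf{Mod}_{\mathbb Q_\ell(\beta)}(\mathbf{Shv}_{\mathbb Q_\ell}(Y))$ is symmetric monoidal and preserves colimits. Here $\mathbb Q_\ell(\beta)=\bigoplus_{m\in\mathbb Z}\mathbb Q_\ell(m)[2m]$. It commutes with pullbacks and with pushforwards along open and closed immersions.

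By definition $\mathcal R_Y^{\ell,\vee}=\mathcal R^\ell\circ r_Y$. By (R4), $\mathcal R^\ell(\Phi)$ is Pippi's sheaf $\Phi^{\mathrm{mi}}_{(X,s)}(\mathbb Q_\ell(\beta))$, with its module structure.

## 2. Motivic realization of the categories of singularities

Fix a model. We work over $V$ and write $r=r_V$. The category $\mathbf{Perf}(X)$ is $V$-linear through $i_0$.

### 2.1. Coherent complexes as functors

**Construction 2.1.1.** Let $W=V\sqcup X\sqcup X$, mapped to $V$ by $(\mathrm{id},i_0,s)$. Its fiber over the zero section is
$$W_0=X\sqcup G\sqcup X_0 .$$
Since $i_0$ is affine, a $V$-linear functor $\mathbf{Perf}(X)\to\mathbf{Perf}(W)$ is the same as an $i_{0*}\mathcal O_X$-module in $\mathbf{Perf}(W)$. This is a complex on $W_0$ whose pushforward to $W$ is perfect. As $W$ is regular,
$$\mathrm{Fun}_V(\mathbf{Perf}(X),\mathbf{Perf}(W))=\mathbf{Coh}^b(W_0).\tag{1}$$
The first two components of (1) read
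$$\mathrm{Fun}_V(\mathbf{Perf}(X),\mathbf{Perf}(V))=\mathbf{Perf}(X),\qquad \mathrm{Fun}_V(\mathbf{Perf}(X),\mathbf{Perf}(X))=\mathbf{Coh}^b(G).$$
Put $\mathcal E=\mathrm{Fun}_V(\mathbf{Perf}(W),\mathbf{Perf}(W))$. Composition makes (1) an $(\mathcal E,\mathbf{Coh}^b(G))$-bimodule.

There are maps of left $\mathcal E$-modules
$$\mathbf{Perf}(W)\otimes_V\mathbf{Perf}(X)\xrightarrow{\ a\ }\mathbf{Coh}^b(W_0)\xrightarrow{\ b\ }\mathbf{Perf}(W),\qquad ba=\mathrm{id}\otimes i_{0*}.\tag{2}$$
Here $a$ composes functors $\mathbf{Perf}(X)\to\mathbf{Perf}(V)\to\mathbf{Perf}(W)$, and $b$ evaluates a functor at $\mathcal O_X$. In terms of complexes, $b$ is the pushforward and $a$ is the external product. The latter identifies its source with $\mathbf{Perf}(W_0)$ [BFN, Theorem 1.2].

So $\mathbf{Perf}(W_0)$ is the thick subcategory generated by the functors that factor through $\mathbf{Perf}(V)$, and likewise for its component $\mathbf{Perf}(G)$. Such a factorization survives composition on either side. Hence $\mathbf{Sing}(G)$ is monoidal and $\mathbf{Sing}(W_0)$ is an $(\mathcal E,\mathbf{Sing}(G))$-bimodule.

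**Remark 2.1.2.** Regarded over $X$ through $p$, this product on $\mathbf{Sing}(X,0)$ and this action on $\mathbf{Sing}(X,s)$ are the ones in the theorem. Indeed, those are defined in [P1, §3.2.2] by convolution, using the group law on $G$ and the action on $X_0$ induced by addition in $V$. That action is the pullback along $s$ of the action of $G$ on $i_0:X\to V$, the zero locus of the tautological section. The resulting map $X\times_XG\to X\times_VX$ is an equivalence, so the action groupoid is the Čech nerve of $i_0$. Convolution for the Čech nerve is composition of kernels.

In particular, the algebra $A=r_X(\mathbf{Sing}(X,0))$ is commutative, because addition is.

### 2.2. The localization sequence

**Notation 2.2.1.** Put
$$E=r(\mathcal E),\qquad H=r(\mathbf{Perf}(W))=\mathbf 1\oplus i_{0*}\mathbf 1\oplus s_*\mathbf 1,\qquad F=r(\mathbf{Sing}(W_0)).$$
Then $E$ is an algebra in $D(V)$, and $H$ and $F$ are left $E$-modules. The three components of $W$ give orthogonal idempotents $e_V,e_0,e_s$ of $E$. By construction,
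$$Ee_V=H,\qquad Ee_0=r(\mathbf{Coh}^b(W_0)),$$
$$e_VF=0,\qquad e_0F=r(\mathbf{Sing}(G)),\qquad e_sF=r(\mathbf{Sing}(X_0)).$$

**Proposition 2.2.2.** *There are equivalences of left $E$-modules*
$$F\simeq\mathrm{cofib}\bigl(Ee_V\otimes i_{0*}\mathbf 1\to Ee_0\bigr),\tag{3}$$
$$F\simeq i_{0*}i_0^!\,(H\otimes j_{0*}\mathbf 1).\tag{4}$$

*Proof.* We first check that the $E$-linear map $H\otimes i_{0*}\mathbf 1\to r(\mathbf{Perf}(W_0))$ given by (R1) is an equivalence. The only derived component of $W_0$ is $G=\mathrm{Spec}_X(\mathcal O_X\oplus L^\vee[1])$. Rescaling $L^\vee[1]$ is an $\mathbb A^1$-homotopy contracting $G$ onto $X$, so we may replace $W_0$ by its truncation. Each component $Y$ of $W$ is a closed subscheme of $V$. By (R2), the corresponding component of our map is the algebra map $\mathbf 1_Y\otimes\mathbf 1_{i_0(X)}\to\mathbf 1_{Y\cap i_0(X)}$, where $\mathbf 1_Z$ denotes the pushforward of the unit from $Z$. It is an equivalence by base change.

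Now apply $r$ to (2). The cofiber of $r(a)$ is $F$ by (R1), which proves (3). By (R3) for $W$, the cofiber of $r(b)$ is $j_{0*}j_0^*H$. By (R3) for $V$, the cofiber of $r(ba)=H\otimes r(i_{0*})$ is $H\otimes j_{0*}\mathbf 1$. The octahedral axiom gives a fiber sequence of $E$-modules
$$F\to H\otimes j_{0*}\mathbf 1\to j_{0*}j_0^*H .$$
The functor $j_0^*$ kills the source of $r(a)$, and it kills the target by (R3). So $j_0^*F=0$, and Remark 1.1.2 gives (4). ∎

The right hand side of (4) carries an action of $j_{0*}\mathbf 1$ commuting with that of $E$. We transport this action to $F$.

**Corollary 2.2.3.** *We have $i_0^*(e_0F)\simeq B$ and $i_0^*(e_sF)\simeq i_*\Phi[-1]$ as $B$-modules.*

*Proof.* The object $i_{0*}\mathbf 1\otimes j_{0*}\mathbf 1=i_{0*}B$ is unchanged by $i_{0*}i_0^!$. This gives the first equivalence. For the second, $s_*\mathbf 1\otimes j_{0*}\mathbf 1=s_*s^*j_{0*}\mathbf 1$, so
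$$e_sF\simeq s_*\,\mathrm{fib}\bigl(s^*j_{0*}\mathbf 1\to j_*j^*s^*j_{0*}\mathbf 1=j_*\mathbf 1\bigr).$$
The arrow is the base change map. Its fiber vanishes on $X_U$, so $e_sF\simeq s_*i_*\Phi[-1]=i_{0*}i_*\Phi[-1]$. ∎

**Remark 2.2.4.** The lax monoidal transformation $p_*\to p_*i_{0*}i_0^*=i_0^*$ is an equivalence on objects killed by $j_0^*$. By (R2) and Remark 2.1.2, it gives identifications
$$i_0^*(e_0F)=A,\qquad i_0^*(e_sF)=r_X(\mathbf{Sing}(X,s)),\tag{5}$$
the first as algebras and the second as $A$-modules. Together with the corollary, this already proves the theorem at the level of sheaves.

## 3. The comparison theorem

### 3.1. The module structures

Left $E$-modules form a presentable $\infty$-category tensored over $D(V)$. So $F$ has an endomorphism algebra $\underline{\mathrm{End}}_E(F)$ in $D(V)$, which we let act on the right. A right action on $F$ commuting with $E$ is the same as an algebra map to $\underline{\mathrm{End}}_E(F)$ [HA, §4.7.1]. The two actions of Section 2 thus give algebra maps
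$$r(\mathbf{Sing}(G))\xrightarrow{\ \rho\ }\underline{\mathrm{End}}_E(F)\xleftarrow{\ \lambda\ }j_{0*}\mathbf 1 .$$

**Lemma 3.1.1.** *The map $\rho$ is an equivalence.*

*Proof.* Apply $\underline{\mathrm{Hom}}_E(-,F)$ to (3), using $\underline{\mathrm{Hom}}_E(Ee,F)=eF$. We get a fiber sequence
$$\underline{\mathrm{End}}_E(F)\to e_0F\to\underline{\mathrm{Hom}}(i_{0*}\mathbf 1,e_VF)=0 .$$
The first map is therefore an equivalence. It is evaluation at the unit of $e_0F=r(\mathbf{Sing}(G))$, so its composite with $\rho$ is the identity. ∎

**Proposition 3.1.2.** *The algebra map $\psi=i_0^*(\rho^{-1}\lambda):B\to A$ is an equivalence. If $B$ acts on $r_X(\mathbf{Sing}(X,s))$ through $\psi$, then there is an equivalence of $B$-modules*
$$r_X(\mathbf{Sing}(X,s))\simeq i_*\Phi[-1].$$

*Proof.* By the definition of $\psi$, the action of $B$ on $i_0^*F$ is the restriction along $\psi$ of the action of $A$, compatibly with the idempotents of $E$. So the second assertion is Corollary 2.2.3 combined with (5).

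The same corollary shows that $A$ is a free right $B$-module of rank one through $\psi$. Thus there is $u\in\pi_0\Gamma A$ such that $u\cdot\psi:B\to A$ is an equivalence. Then $u\,\psi(v)=1$ for some $v\in\pi_0\Gamma B$. As $A$ is commutative, $u$ is invertible, so $\psi$ is an equivalence. ∎

A *morphism of models* is a map $g:X'\to X$ together with an isomorphism $g^*(L,s)\simeq(L',s')$. It induces maps of commutative algebras $g^*A\to A'$ and $g^*B\to B'$.

**Lemma 3.1.3.** *These maps form, with $g^*\psi$ and $\psi'$, a commutative square of algebras.*

*Proof.* Write $g$ also for $V'\to V$. Extension of scalars along $g$ respects composition of functors and maps (2) to its analogue for $X'$. By (R2), it gives an algebra map $g^*E\to E'$ and a map of $E'$-modules
$$\theta:E'\otimes_{g^*E}g^*F\to F'$$
which is linear over $g^*r(\mathbf{Sing}(G))$. The map $\theta$ is an equivalence, because it is one on both terms of (3).

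The map $F\to H\otimes j_{0*}\mathbf 1$ is induced by (2), so it is compatible with extension of scalars. Hence $g^*F\to F'$ is the unique lift, in the sense of Remark 1.1.2, of the composite
$$g^*F\to g^*H\otimes g^*j_{0*}\mathbf 1\to H'\otimes j'_{0*}\mathbf 1.$$
This composite is linear over $g^*j_{0*}\mathbf 1$, so $\theta$ is too.

Therefore the algebra map $g^*\underline{\mathrm{End}}_E(F)\to\underline{\mathrm{End}}_{E'}(F')$ defined by $\theta$ intertwines $\rho$ with $\rho'$ and $\lambda$ with $\lambda'$. Now restrict to the zero section. ∎

### 3.2. Commutativity

It remains to promote $\psi$ to a map of commutative algebras. We show that the obstructions are constant classes of odd degree.

**Lemma 3.2.1.** *Let $C$ be a commutative $\mathbb Q[t]$-algebra, and regard $\mathbb Q$ as $\mathbb Q[t]/(t)$. Naturally in $C$, a homotopy class of associative $\mathbb Q[t]$-algebra maps $\varphi:\mathbb Q\to C$ amounts to:*

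- *a homotopy class of commutative $\mathbb Q[t]$-algebra maps $\varphi^c:\mathbb Q\to C$;*
- *classes $c_k\in\pi_{2k-1}C$, for $k\geq2$.*

*The maps $\varphi$ and $\varphi^c$ are homotopic as maps of modules. If all the $c_k$ vanish, they are homotopic as maps of algebras.*

*Proof.* We are in characteristic zero, so we may use dg algebras, graded homologically. Let
$$Q=\mathbb Q[t]\langle h_1,h_2,\dots\rangle,\qquad |h_k|=2k-1,\qquad dh_1=t,\qquad dh_k=\sum_{m+n=k}h_mh_n\quad(k\ge2).$$
Killing the $h_k$ with $k\geq2$ maps $Q$ to the Koszul algebra $\mathbb Q[t]\otimes\Lambda[h_1]\simeq\mathbb Q$. Modulo $t$, this map is the cobar resolution of $\Lambda[h_1]$. Give $t$ weight $1$ and $h_k$ weight $k$. The $t$-adic filtration is then finite in each weight, so the map is a quasi-isomorphism. Thus $Q$ is a cofibrant associative resolution of $\mathbb Q$.

Maps from $Q$ to a commutative dg algebra are maps from its abelianization $\mathbb Q[t]\otimes\Lambda[h_1,h_2,\dots]$. There $dh_k=0$ for $k\geq2$, because odd elements anticommute. So the abelianization is the coproduct of the Koszul algebra and the free commutative algebra on the cycles $h_2,h_3,\dots$. This gives $\varphi^c$ and the $c_k$, and $\varphi^c$ itself corresponds to $(\varphi^c,0,0,\dots)$.

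Finally, $\varphi$ and $\varphi^c$ agree on the subcomplex $\mathbb Q[t]\oplus\mathbb Q[t]h_1$, whose inclusion in $Q$ is a quasi-isomorphism. ∎

**Construction 3.2.2.** By (R3) for $V$, there is a fiber sequence $i_{0*}\mathbf 1\to\mathbf 1\to j_{0*}\mathbf 1$. Restricting to the zero section gives a fiber sequence
$$\mathbf 1\xrightarrow{\ \chi\ }\mathbf 1\to B.$$
Let $t$ act on $\mathbf 1$ by $\chi$. As $\mathbb Q[t]$ is a free commutative algebra, the nullhomotopy of $\chi$ in $B$ defines a map of commutative algebras
$$\mathbf 1\otimes_{\mathbb Q[t]}\mathbb Q\longrightarrow B.\tag{6}$$
On underlying objects it is the identity of $\mathrm{cofib}(\chi)$, so it is an equivalence.

By adjunction, algebra maps $B\to A$ are $\mathbb Q[t]$-algebra maps $\mathbb Q\to\Gamma A$, and likewise for commutative algebra maps. Lemma 3.2.1 therefore attaches to $\psi$ an equivalence of commutative algebras $\psi^c:B\to A$ and classes $c_k\in\pi_{2k-1}\Gamma A$. The presentation (6) is natural in the model. By Lemma 3.1.3, so are the $c_k$.

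**Lemma 3.2.3.** *The class $c_k$ lies in the image of the unit map $K_{2k-1}(\mathbb Z)_{\mathbb Q}\to\pi_{2k-1}\Gamma A$.*

*Proof.* The transformation $p_*\to i_0^*$ is an equivalence on $i_{0*}\mathbf 1$ and, by homotopy invariance, on $\mathbf 1$. Hence it is one on $j_{0*}\mathbf 1$. Using $\psi$, we obtain identifications, natural in the model,
$$\pi_*\Gamma A=\pi_*\Gamma B=K_*(U)_{\mathbb Q}.$$

Pull $(L,s)$ back to $X'=U$. There the line bundle has a tautological trivialization, so the section becomes a function. The resulting model therefore maps both to $(X,L,s)$ and to $(\mathbb A^1_{\mathbb Z},\mathcal O,x)$, where $x$ is the coordinate. On complements of zero sections we get
$$U\xleftarrow{\ \mathrm{pr}\ }U\times_XU\xrightarrow{\ f\ }\mathbb A^1_{\mathbb Z}\times\mathbb G_m .$$
By naturality, $\mathrm{pr}^*c_k$ lies in the image of $f^*$. Restrict to the diagonal, on which $\mathrm{pr}$ is the identity and $f$ takes values in $\mathbb A^1_{\mathbb Z}\times\{1\}$. It follows that $c_k$ comes from $K_{2k-1}(\mathbb A^1_{\mathbb Z})_{\mathbb Q}=K_{2k-1}(\mathbb Z)_{\mathbb Q}$. ∎

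### 3.3. The main theorem

**Context 3.3.1.** The scheme $X$ is of finite type over a strictly local noetherian scheme $\Sigma$ on which $\ell$ is invertible.

**Theorem 3.3.2** (Pippi). *Let $(X,L,s)$ be a model. There is an equivalence of commutative algebras*
$$i^*\mathcal R_X^{\ell,\vee}(\mathbf{Sing}(X,0))\simeq i^*s^*j_{0*}\mathbb Q_\ell(\beta).$$
*For the module structure that it induces on the left hand side below, there is an equivalence*
$$i^*\mathcal R_X^{\ell,\vee}(\mathbf{Sing}(X,s))\simeq\Phi^{\mathrm{mi}}_{(X,s)}(\mathbb Q_\ell(\beta))[-1]$$
*in $\mathbf{Mod}_{i^*s^*j_{0*}\mathbb Q_\ell(\beta)}(\mathbf{Shv}_{\mathbb Q_\ell}(X_0))$.*

*Proof.* Apply $i^*\mathcal R^\ell$ to Proposition 3.1.2. By (R4), this gives the second equivalence for the module structure induced by $i^*\mathcal R^\ell(\psi)$. It suffices to show that $\mathcal R^\ell(\psi)$ is homotopic, as an algebra map, to the equivalence of commutative algebras $\mathcal R^\ell(\psi^c)$.

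The functor $\mathcal R^\ell$ preserves the presentation (6). So by Lemma 3.2.1 we need only check that the realizations of the $c_k$ vanish. By Lemma 3.2.3 and (R4), they come from
$$\pi_{2k-1}\Gamma(\Sigma,\mathbb Q_\ell(\beta))=\bigoplus_{m\in\mathbb Z}H^{2m-2k+1}(\Sigma,\mathbb Q_\ell(m)).$$
This group is zero, because a strictly local scheme has étale cohomology only in degree $0$. ∎

## 4. Some remarks on the base

**Remark 4.1.** Context 3.3.1 was used only in the last paragraph. Over an arbitrary base we have proved the following, already at the level of motives:

- $\psi^c:B\to A$ is an equivalence of commutative algebras;
- $r_X(\mathbf{Sing}(X,s))\simeq i_*\Phi[-1]$ as modules, along the equivalence of algebras $\psi$;
- $\psi$ and $\psi^c$ are homotopic as morphisms in $D(X)$.

The only further assertion in the theorem is that $\psi$ and $\psi^c$ agree *as algebra maps* after applying $i^*\mathcal R^\ell$. Our argument gives this whenever $X_0$ admits a map to a strictly local scheme on which $\ell$ is invertible. It also gives it whenever $X_0$ is a scheme over a finite field, since the higher K-groups of a finite field are torsion.

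If [P1] is read without the convention of [P2], it also allows bases such as $\mathrm{Spec}\,\mathbb Q$. For those we do not prove this last compatibility.

**Remark 4.2.** The following is a heuristic, and nothing above depends on it. The commutative structure of $A$ comes from additive convolution, and that of $B$ from the tensor product. On unipotent local systems over $\mathbb G_{m,\mathbb Q}$, these two operations should differ by Ihara's $\ell$-adic beta function [Ih]. This suggests that $c_3$ is non-zero over $\mathbb Q$, so that some hypothesis on the base is really needed.
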